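# How rare is a knot with no Neuwirth surface?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neuwirth conjectured that every nontrivial knot is a nonseparating curve on a closed surface that is essential in the knot exterior. Such surfaces usually come from $\pi_1$-essential nonorientable spanning surfaces, but Dunfield found hyperbolic knots that have none. We show that, among the rational closures of an arbitrary two-string tangle, the knots with no such spanning surface lie in at most two twist families.

We also construct Neuwirth surfaces without using spanning surfaces, starting from alternating diagrams on surfaces with boundary. As an application, we prove Neuwirth's conjecture for every knot of braid index three.

## 1. Introduction

A nontrivial torus knot lies on a torus, and what remains of that torus in the knot exterior is connected and essential. Neuwirth conjectured in 1963 that every nontrivial knot $K\subset S^3$ lies in this way on some closed surface, now called a *Neuwirth surface* [Neu].

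In nearly every known case, the surface is the boundary of a regular neighborhood of a $\pi_1$-essential nonorientable spanning surface. Call a knot **exceptional** if it has no such spanning surface. Odd torus knots are exceptional, and so are certain hyperbolic knots [Dun]. Every counterexample to Neuwirth's conjecture must be exceptional. The same is true for the weakly strong Neuwirth conjecture of Ozawa and Rubinstein [OR], and for Kindred's meridianal Neuwirth conjecture [Kin], which we read as asking for a nonorientable surface.

The standard ways of showing that a knot is not exceptional impose a condition on an entire diagram. Our main result assumes nothing about the knot outside a single ball. Below, $T(r)$ is the closure of a two-string tangle $T$ by the rational tangle of slope $r$, and $\Delta(p/q,p'/q')=|pq'-p'q|$. The closure is a knot for two of the three parity classes of slopes.

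**Theorem 4.1.** *Let $T$ be any tangle, and fix a parity class of slopes for which the closures of $T$ are knots. There is a slope $s$ such that, for $r$ in this class, $T(r)$ can be exceptional only if $\Delta(r,s)=1$.*

Thus all three conjectures hold for every knot $T(r)$ outside two twist families. The theorem is sharp, since an entire twist family can be exceptional (Example 4.3). It also restricts how two exceptional knots can be related. A rational tangle replacement is called *proper* if the old and new tangles pair their endpoints in the same way.

**Corollary 4.2.** *If a proper rational tangle replacement turns one exceptional knot into another, then it consists of inserting full twists in two strands.*

Theorem 4.4 is a version of Theorem 4.1 in which the tangles on both sides of the sphere are arbitrary.

To reach knots that may be exceptional, one needs closed surfaces of another kind. Theorem 5.2 builds them from alternating diagrams on surfaces with boundary. It has the following consequence.

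**Theorem 5.5.** *Every nontrivial knot of braid index at most three has a Neuwirth surface.*

Stoimenow showed that closed 3-braids are semi-adequate [Sto], so Ozawa's theorem on state surfaces [Oz2] already covers those that are neither positive nor negative. The new content of Theorem 5.5 is the positive case, where the adequate state may give only a Seifert surface. Dunfield's example is also the closure of a positive braid.

We do not settle any of the three conjectures in general.

Here is an outline. In §2, we recall what we need about spanning surfaces, Neuwirth surfaces and tangles, and we survey earlier work. In §3, we introduce optimal rooted surfaces, which are our main tool. In §4, we combine these with Murasugi sums to prove Theorem 4.1 and its variants. In §5, we give the second construction and apply it to closed braids.

## 2. Background

### 2.1. Spanning surfaces and Murasugi sum

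**Definition 2.1.** A spanning surface $F$ for a link $L\subset S^3$ is **$\pi_1$-essential** if $\operatorname{int}F\to S^3\setminus L$ is $\pi_1$-injective and $F$ is not a Möbius band spanning the unknot.

By the loop theorem, an orientable spanning surface is $\pi_1$-essential if and only if it is incompressible. Every $\pi_1$-essential surface is geometrically essential, both in the sense of [OR] and in that of [Kin].

Suppose that a sphere meets $F$ in a single disk, and let $F_1,F_2$ be the parts of $F$ in the two closed balls that it bounds. Then $F$ is the **Murasugi sum** $F_1*F_2$. The next theorem is due to Gabai in the oriented case [Gab].

**Theorem 2.2** ([Oz2, Lemma 3.4]). *If $F_1$ and $F_2$ are $\pi_1$-essential, then so is $F_1*F_2$.*

Kindred showed that the corresponding statement for geometrically essential surfaces is false [Kin]. This is why we will minimize complexity only among *orientable* surfaces, for which the two notions agree.

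A state of a link diagram is **adequate** if the two arcs at each smoothed crossing lie on different state circles.

**Theorem 2.3** (a case of [Oz2, Theorem 2.8]). *If the all-$A$ or all-$B$ state of a connected diagram is adequate, then its state surface is $\pi_1$-essential.*

In particular, an unknotted band with at least two half-twists is $\pi_1$-essential. A state surface for a knot is orientable only when the state is the Seifert state. Hence no nontrivial alternating knot is exceptional.

### 2.2. Neuwirth surfaces

**Definition 2.4.** A closed connected surface $S\subset S^3$ containing a knot $K$ is a **Neuwirth surface** for $K$ if $S\setminus K$ is connected and $S$ meets the exterior of $K$ in an incompressible, $\partial$-incompressible surface.

If $F$ is a $\pi_1$-essential nonorientable spanning surface for $K$, then the boundary of a regular neighborhood of $F$, with $K$ pushed onto it, is a Neuwirth surface [OR].

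Culler and Shalen proved that every nontrivial knot exterior contains a separating essential surface with nonempty boundary [CS]. Their argument controls neither the slope nor the number of boundary components. Neuwirth's conjecture is known for:

- torus knots and cable knots;
- alternating knots [Aum] and generalized alternating knots [Oz1];
- knots with a homogeneously adequate state other than the Seifert state [Oz2];
- uniformly twisted knots [Oz3];
- Montesinos knots and generalized arborescently alternating knots [OR].

Ozawa and Rubinstein also showed that the conjecture passes backward along degree-one maps [OR]. Following a question of Ichihara, Ohtouge and Teragaito [IOT], they conjectured that no prime non-torus knot is exceptional. This is the statement that Dunfield disproved.

We will recognize Neuwirth surfaces as follows.

**Definition 2.5.** Let $M$ be a compact 3-manifold and $\Gamma\subset\partial M$ a closed 1-manifold. A **light disk** for $(M,\Gamma)$ is a compressing disk for $\partial M$ whose boundary meets $\Gamma$ transversally in at most one point.

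**Lemma 2.6.** *Let $K$ be a nonseparating circle on a closed connected surface $S$ that cuts $S^3$ into $M_+$ and $M_-$. If neither $(M_+,K)$ nor $(M_-,K)$ has a light disk, then $S$ is a Neuwirth surface.*

*Proof.* No disk in $S$ contains $K$, so an essential circle in $S\setminus K$ is essential in $S$. A compressing disk for $S\setminus K$ would therefore be light. A connected, orientable, incompressible surface in a knot exterior that is $\partial$-compressible is a $\partial$-parallel annulus. In that case $S$ would bound a solid torus whose meridian disk meets $K$ once, and this disk would be light. ∎

### 2.3. Tangles and slopes

A **tangle** $T$ is a ball $B$ containing two disjoint properly embedded arcs, called **strings**. Write $Q=\partial B$. Up to isotopy, the pairs of disjoint arcs in $Q$ that join the four endpoints in pairs are indexed by **slopes** $r\in\mathbb Q\cup\{1/0\}$. The **closure** $T(r)$ is the union of the strings with the arcs of slope $r$.

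The **parity class** of $p/q$ is $(p,q)$ mod 2. The three parity classes correspond to the three ways of pairing the endpoints. The closure $T(r)$ is a knot unless $r$ pairs them as the strings do.

In the **Farey graph**, two slopes $r,r'$ are adjacent if $\Delta(r,r')=1$. Each triangle of this graph has one vertex in each parity class. When $r$ and $r'$ are adjacent, their four arcs form a circle that cuts $Q$ into two disks, which we call **squares**.

The neighbors of $s$ in a given parity class form a single orbit of the Dehn twist about the circle separating the two arcs of slope $s$. The corresponding closures differ by full twists in two strands, and we call them a **twist family**.

## 3. Optimal rooted surfaces

This section has two parts. First we find, in an arbitrary tangle, a surface that stays incompressible when it is closed off in half of the possible ways. Then we recall how to extend such a surface by plumbing on bands.

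### 3.1. Rooted surfaces and their closures

Fix an orientation $o$ of the two strings of $T$. Call a slope **$o$-compatible** if each of its arcs joins an incoming endpoint to an outgoing one. Exactly two of the three parity classes are $o$-compatible.

**Definition 3.1.** An **$o$-surface rooted at $s$** is a compact oriented surface $G\subset B$, with no closed components, such that:

1. $G\cap Q$ consists of the two arcs of slope $s$;
2. $\partial G$ consists of these arcs and the strings;
3. the orientation of $\partial G$ restricts to $o$.

Call $G$ **optimal** if it has the largest Euler characteristic among all $o$-surfaces, *rooted at any slope*. In that case, call $s$ an **optimal slope** for $(T,o)$.

The root of an $o$-surface is $o$-compatible. Conversely, if $s$ is $o$-compatible, draw $T$ in a disk so that the arcs of slope $s$ lie on the boundary circle. Seifert's algorithm then gives an $o$-surface rooted at $s$. Every $o$-surface has $\chi\le2$, so optimal ones exist.

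**Notation 3.2.** Suppose that $G$ is rooted at $s$ and that $x$ is adjacent to $s$. Let $U,V\subset Q$ be the two squares determined by $s$ and $x$. We write $G[x]=G\cup U$, a spanning surface for $T(x)\subset S^3$.

The choice of square does not matter, since $U$ is isotopic to $V$ through the ball $B'=S^3\setminus\operatorname{int}B$.

**Proposition 3.3.** *Let $G$ be an optimal $o$-surface, rooted at $s$, and let $x$ be an $o$-compatible neighbor of $s$. Then $G[x]$ is connected and $\pi_1$-essential, and it has an orientation that induces $o$ on the strings.*

*Proof.* Every component of $G$ contains an arc of slope $s$, so $G\cup U$ is connected. Since $s$ and $x$ are both $o$-compatible, incoming and outgoing endpoints alternate around $\partial U$. The two arcs of slope $s$ therefore run in the same direction around $\partial U$, and the orientation of $G$ extends over $U$.

Suppose that $D$ is a compressing disk for $G\cup U$. This surface is two-sided, and $D$ abuts just one of its sides. The isotopy from $U$ to $V$ carries the side of $U$ that faces $B'$ to the side of $V$ that faces $B$. After exchanging $U$ and $V$ if necessary, we may thus assume that $D$ abuts the side of $G\cup U$ that faces $B$ along $U$. We can then push $D$ out of $B'$ through $V$, so that $D\subset B$.

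Push $G\cup U$ off $Q$, except along the two arcs of slope $x$, and carry $D$ with it. The result is an $o$-surface rooted at $x$ with Euler characteristic $\chi(G)-1$. Compress it along $D$ and discard any closed component. Such a component is not a sphere, because $\partial D$ is essential. We obtain an $o$-surface with Euler characteristic at least $\chi(G)+1$, contrary to optimality.

Hence $G[x]$ is orientable and incompressible, and so it is $\pi_1$-essential. ∎

**Example 3.4.** Let $T$ be the rational tangle of slope $s$. For any $o$, the two disks realizing the parallelism of the strings into $Q$ form an optimal surface $G$ rooted at $s$. Here $G[x]$ is a disk for every neighbor $x$ of $s$, whether compatible or not.

### 3.2. Plumbing along a path

The following construction is the one that Hatcher and Thurston use for 2-bridge knots [HT], with arbitrary tangles at the two ends.

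Let $K$ be the union of two tangles $T_1\subset B_1$ and $T_2\subset B_2$, and write
$$S^3=B_1\cup(Q\times[1,n])\cup B_2,$$
with $K$ vertical in the product. Let $v_0,\dots,v_n$ be a path in the Farey graph with $n\ge2$. Let $G_1\subset B_1$ and $G_2\subset B_2$ be rooted at $v_0$ and $v_n$, respectively.

At level $i$, place a square $U_i$ determined by $v_{i-1}$ and $v_i$. Between levels $i$ and $i+1$, place two vertical strips over the arcs of slope $v_i$. Together with $G_1$ and $G_2$, these pieces form a spanning surface $F$ for $K$.

The sphere at level $i$ meets $F$ exactly in $U_i$. The part $A_i$ of $F$ between levels $i$ and $i+1$ is an unknotted band with $\Delta(v_{i-1},v_{i+1})$ half-twists. Thus
$$F=G_1[v_1]*A_1*\cdots*A_{n-1}*G_2[v_{n-1}].\tag{3.1}$$
Call the path **minimal** if $\Delta(v_{i-1},v_{i+1})\ge2$ for each $i$. In that case every $A_i$ is $\pi_1$-essential.

**Lemma 3.5.** *Let $s_1$ be $o_1$-compatible and let $s_2$ be $o_2$-compatible, with $\Delta(s_1,s_2)\ge2$.*

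1. *There is a minimal path $s_1=v_0,\dots,v_n=s_2$ in which $v_1$ is $o_1$-compatible.*
2. *If the distance from $s_1$ to $s_2$ in the Farey graph is at least 4, then we can also arrange that $v_{n-1}$ is $o_2$-compatible.*

*Proof.* The Farey triangles crossed by the hyperbolic geodesic from $s_1$ to $s_2$ form a strip of at least two triangles. Call the edges that it crosses *rungs*. If $k$ triangles lie between two consecutive edges of a path at $v_i$, then $\Delta(v_{i-1},v_{i+1})=k$. Every vertex of the strip other than $s_1$ and $s_2$ lies on a rung, and hence in at least two of its triangles. The left and right sides of the strip are therefore minimal paths.

The second vertices of these two paths form a triangle with $s_1$, so one of them is $o_1$-compatible. This proves (1). Likewise, one of their second-to-last vertices is $o_2$-compatible.

For (2), it now suffices to find a minimal path that switches from the left side to the right, and another that switches from right to left. Each triangle other than the first and last contains two rungs. Label it $L$ or $R$ according to the side on which those rungs meet.

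Suppose that an $L$ is immediately followed by an $R$, and let $e$ be the rung between them. At least two triangles precede $e$ at its left endpoint, and at least two follow $e$ at its right endpoint. So the path that follows the left side, crosses $e$, and finishes along the right side is minimal. Symmetrically, an occurrence of $RL$ lets us switch from right to left.

If one of these two patterns is missing, then the word of labels is $L^aR^b$ or $R^aL^b$ with $a,b\geq 0$. In that case the distance from $s_1$ to $s_2$ is at most 3. ∎

## 4. Exceptional closures of a tangle

**Theorem 4.1.** *Let $T$ be any tangle, and fix a parity class of slopes for which the closures of $T$ are knots. There is a slope $s$ such that, for $r$ in this class, $T(r)$ can be exceptional only if $\Delta(r,s)=1$.*

*Proof.* An arc with slope in the given class joins the two different strings. We can therefore choose an orientation $o$ of the strings for which this class is *not* compatible. For $r$ in the class, no orientation of $T(r)$ restricts to $o$.

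Let $G$ be an optimal $o$-surface, rooted at $s$. Let $r$ be a slope in the class with $\Delta(r,s)\ne1$. Since $s$ is $o$-compatible and $r$ is not, we have $r\neq s$, and so $\Delta(r,s)\ge2$.

By Lemma 3.5(1), there is a minimal path $s=v_0,\dots,v_n=r$ with $v_1$ $o$-compatible. Apply the construction of §3.2 with $G_1=G$, taking $G_2$ to be the pair of disks in the rational tangle of slope $r$. By Example 3.4, the last factor in (3.1) is a disk, so
$$F=G[v_1]*A_1*\cdots*A_{n-1}.$$
The first factor is $\pi_1$-essential by Proposition 3.3, and the others are $\pi_1$-essential because the path is minimal. By Theorem 2.2, $F$ is $\pi_1$-essential.

Suppose that $F$ is orientable. Since $G[v_1]$ is connected, one of the two orientations of $F$ restricts to the orientation given by Proposition 3.3. The induced orientation of $\partial F=T(r)$ then restricts to $o$, which is impossible. Hence $F$ is nonorientable, and $T(r)$ is not exceptional. ∎

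**Corollary 4.2.** *If a proper rational tangle replacement turns one exceptional knot into another, then it consists of inserting full twists in two strands. More precisely, if $T(1/0)$ is an exceptional knot, then there is an integer $k$ such that, for even $q>0$, the knot $T(p/q)$ can be exceptional only if $p=kq\pm1$.*

*Proof.* The replacement of $1/0$ by $p/q$ is proper exactly when $q$ is even. Apply Theorem 4.1 to the parity class of $1/0$. Since $T(1/0)$ is exceptional, $s$ is adjacent to $1/0$, so it is an integer $k$. Finally, $\Delta(p/q,k)=|p-kq|$. ∎

The unknot is exceptional, so the corollary applies to every knot that is obtained from the unknot by a single proper rational replacement. If $p\not\equiv\pm1\pmod q$, then that knot has a Neuwirth surface, however complicated the site of the replacement may be.

Taking $q=2$ gives a statement about crossing changes. Of the infinitely many ways to clasp an exceptional knot along a given arc, at most two give an exceptional knot.

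**Example 4.3.** If $T$ is the rational tangle of slope $s$, then $T(r)$ is the unknot whenever $\Delta(r,s)=1$. Both twist families allowed by Theorem 4.1 then consist entirely of exceptional knots.

The same method works when neither tangle is rational.

**Theorem 4.4.** *Let $K$ be a knot that is the union of tangles $T_1$ and $T_2$. Let $o_i$ be an orientation of the strings of $T_i$, and assume that at least one $o_i$ does not extend to an orientation of $K$. Let $s_i$ be an optimal slope for $(T_i,o_i)$. If $K$ is exceptional, then the distance from $s_1$ to $s_2$ in the Farey graph is at most 3.*

*Proof.* Suppose that the distance is at least 4. Apply §3.2 to optimal surfaces rooted at $s_1$ and $s_2$, using the path from Lemma 3.5(2). Proposition 3.3 applies to both end factors of (3.1), so $F$ is $\pi_1$-essential by Theorem 2.2. If $F$ were orientable, then each $o_i$ would extend to an orientation of $K$, as in the proof of Theorem 4.1. Thus $K$ is not exceptional. ∎

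The optimal slopes depend only on the two tangles, and not on how they are glued. So for any two fixed tangles, every gluing that yields an exceptional knot moves a given slope a bounded distance in the Farey graph.

## 5. Neuwirth surfaces from alternating diagrams with boundary

We now turn to closed surfaces that are not built from spanning surfaces. A checkerboard surface for a diagram on a surface $\Sigma$ with boundary may have extra boundary components on $\partial\Sigma$. We will use these to attach it to the exterior of $\Sigma$.

Half of the argument is the familiar one for checkerboard surfaces. It goes back to Aumann [Aum] and was extended to closed projection surfaces by Ozawa [Oz1] and by Howie and Purcell [HP]. Related tubing constructions produce closed essential surfaces *disjoint* from an alternating link or a closed braid [Men2, LP, Fin].

### 5.1. A sufficient condition

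Let $\Sigma\subset S^3$ be a compact, connected, orientable surface with nonempty boundary, other than a disk. Write $X=\Sigma\times[-1,1]$ for a regular neighborhood of $\Sigma$, and let $Y=S^3\setminus\operatorname{int}X$. The **faces** of a diagram $P\subset\Sigma$ are the pieces obtained by cutting $\Sigma$ along $P$. A **collar** is an annular face with one boundary circle in $\partial\Sigma$.

**Definition 5.1.** An alternating knot diagram $P\subset\Sigma$ with at least one crossing is **admissible** if:

1. each face is a disk or a collar, and the faces are colored black and white in checkerboard fashion;
2. no disk face is a monogon;
3. each contractible circle or properly embedded arc in $\Sigma$ that meets $P$ transversally in at most two points, away from the crossings, cuts off a disk containing no crossings.

Let $K\subset X$ be the knot described by $P$, and let $c$ be the union of the components of $\partial\Sigma$ that lie in black collars. The black checkerboard surface $F$ is connected, and $\partial F=K\cup c$.

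**Theorem 5.2.** *Let $P$ be admissible, with $c\ne\varnothing$, and suppose that $F$ is nonorientable or that some collar is white. If $(Y,c)$ has no light disk, then $K$ has a Neuwirth surface.*

*Proof.* Thicken $F$ to an $I$-bundle $N\subset X$ with zero section $F$. Then $K\subset\partial N$, and $A=N\cap\partial X$ is an annular neighborhood of $c$. Set
$$M_+=N\cup Y,\qquad M_-=\overline{X\setminus N},\qquad S=\partial M_+=\partial M_-.$$
We check the hypotheses of Lemma 2.6. Note that each component of $\partial\Sigma$ is nontrivial in $\pi_1(X)$, because $\Sigma$ is not a disk.

*Step 1: $S\setminus K$ is connected.* Up to collars, $S\setminus K$ is the union of $\partial X\setminus A$ and the horizontal boundary $\widetilde F$ of $N$. Every component of either piece meets the other. If $F$ is nonorientable, then $\widetilde F$ is connected. If some collar is white, then $\partial X\setminus A$ is connected.

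*Step 2: $(M_+,K)$ has no light disk.* Since $K\cup c$ bounds $F$ in $N$, every properly embedded disk in $N$ meets $K\cup c$ an even number of times.

Suppose that $D$ is a light disk, chosen to minimize $|D\cap A|$. The annuli $A$ are incompressible in $N$, and they are incompressible in $Y$ by hypothesis. The usual innermost-circle and outermost-arc surgeries therefore show that $D\cap A$ consists of spanning arcs of $A$.

If there are any such arcs, then $D$ has at least two outermost subdisks, and one of them misses $K$. This subdisk meets $c$ exactly once. It cannot lie in $N$, by parity, and it cannot lie in $Y$, by hypothesis.

Thus $D$ misses $A$. If $D\subset N$, then $\partial D$ misses $K$ by parity. It is then trivial in $S$, because $\widetilde F$ is $\pi_1$-injective in $N$. If $D\subset Y$, then $\partial D$ bounds a disk in $\partial Y$ by hypothesis. This disk contains no component of $c$, so again $\partial D$ is trivial in $S$. Both cases are contradictions.

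*Step 3: $(M_-,K)$ has no light disk.* The white faces are properly embedded in $M_-$, and they cut it into two pieces $H_\pm\cong\Sigma\times I$. Because $P$ is alternating, these pieces have the usual checkerboard description [Men1, HP]. One end of each $H_\pm$ carries a copy of the graph $P$, in which:

- the faces are the black and white faces;
- the edges are the vertical arcs at the crossings;
- each vertex represents an overpass or underpass of $K$.

A curve in $S$ that passes through a vertex, from one black corner to the other, crosses $K$ once. The rest of $\partial H_\pm$ lies in $\partial X$. Together with the black collars, it forms a surface $\Omega_\pm\subset S$ whose inclusion into $H_\pm$ is a homotopy equivalence.

Suppose that $D$ is a light disk, chosen to meet the white faces in as few components as possible. No such component is a circle. Indeed, a circle that is trivial in its face could be removed by surgery, and the core of a collar is nontrivial in $X$.

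Also, no arc of intersection is parallel, within its face, into a single edge or into $\partial\Sigma$. Surgery along an outermost such arc would give two disks that together meet $K$ at most once. One of them would be a light disk with fewer intersections.

Suppose first that $D$ meets the white faces. As in Step 2, some outermost subdisk misses $K$. Its boundary is $\alpha\cup\beta$, where $\alpha$ lies in a white face and $\beta$ lies either in a black disk face or in $\Omega_\pm$.

- If $\beta$ lies in a black disk face, then $\alpha\cup\beta$ is a circle in $\Sigma$ meeting $P$ twice. It is contractible in $H_\pm$, and hence in $\Sigma$. By condition (3), $\alpha$ is parallel into an edge.
- If $\beta$ lies in $\Omega_\pm$, then each endpoint of $\alpha$ lies on $\partial\Sigma$ or on an edge of a black collar. Extend $\alpha$ across these collars to a properly embedded arc that meets $P$ at most twice. By condition (3), $\alpha$ is parallel into an edge or into $\partial\Sigma$.

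Both conclusions contradict the choice of $D$.

Hence $D$ lies in $H_+$ or $H_-$ and misses the white faces. If $\partial D$ misses $K$, then it lies in a black disk face or in $\Omega_\pm$, and it is trivial there. So $\partial D$ passes through exactly one vertex $v$. The two black corners at $v$ then belong either to a single disk face or to collars.

In the first case, $\partial D$ is a contractible circle in $\Sigma$ that meets $P$ only at $v$. Push it off $v$ into the disk that it bounds. In the second case, there is a properly embedded arc in $\Sigma$ that meets $P$ only at $v$. Push it off $v$ to either side.

In both cases we obtain a curve that meets $P$ twice. By condition (3), it cuts off a disk with no crossings, which must lie on the side away from $v$. A white face at $v$ is therefore a monogon, contrary to condition (2). ∎

### 5.2. Applications to closed braids

Let $\sigma_1,\dots,\sigma_{m-1}$ be the standard generators of the braid group on $m$ strands, and let $h=(\sigma_1\cdots\sigma_{m-1})^m$ be the full twist. An **alternating word** is a word in the letters $\sigma_1,\sigma_2^{-1},\sigma_3,\sigma_4^{-1},\dots$.

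**Corollary 5.3.** *Let $w$ be an alternating word on $m\ge3$ strands whose closure is a knot. The closure of $h^nw$ has a Neuwirth surface if $|n|\ge2$, or if $m$ is even and $n\ne0$. So does the closure of $w$ in any knotted solid torus, with any framing.*

*Proof.* Draw the closure of $w$ as a diagram $P$ on an annulus $\Sigma$. Its faces are arranged in concentric rings numbered $0,\dots,m$, and rings $0$ and $m$ are collars. Every generator occurs in $w$, so the other faces are disks with at least two corners. Color the even rings black.

To check condition (3), lift $P$ to the universal cover of $\Sigma$. There, any two faces share at most one edge. A contractible circle that meets $P$ twice therefore crosses one edge twice and encloses no crossings. An arc that meets $P$ at most twice has both ends on the same component of $\partial\Sigma$, since $m\ge3$, and the same reasoning applies to it. Thus $P$ is admissible.

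If $F$ were orientable, then the braid orientation would run coherently around each black face. But a face in ring 2 has two consecutive edges pointing into the same crossing. So $F$ is nonorientable.

If the core of $\Sigma$ is knotted, then $\partial Y$ is incompressible, and there are no light disks. To obtain the closure of $h^nw$, embed $\Sigma$ as an unknotted annulus with $n$ full twists. Then $Y$ is a solid torus whose meridian has intersection number $|n|$ with each component of $c$. There is one component of $c$ if $m$ is odd, and there are two if $m$ is even. In each of the stated cases, Theorem 5.2 applies. ∎

**Example 5.4.** The $(-2,3,7)$ pretzel knot is the closure of $h^2\sigma_1\sigma_2^{-1}$. Here $F$ consists of one collar, one disk and two crossing bands, so the resulting Neuwirth surface has genus two.

**Theorem 5.5.** *Every nontrivial knot of braid index at most three has a Neuwirth surface.*

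*Proof.* Let $K$ be such a knot, and write it as the closure of a 3-braid. Let $d=\sigma_1\sigma_2\sigma_1$, so that $h=d^2$ and conjugation by $d$ exchanges $\sigma_1$ and $\sigma_2$. By Murasugi's classification [Mur], every 3-braid is conjugate to $h^nw$ for some $n\in\mathbb Z$, where $w$ has one of the following forms:

1. $\sigma_1^p$ with $p\in\mathbb Z$, or $d$;
2. $\sigma_1\sigma_2$ or $(\sigma_1\sigma_2)^2$;
3. an alternating word containing both $\sigma_1$ and $\sigma_2^{-1}$.

Braids of the first type do not close to knots, and those of the second type close to torus knots. So assume that $w$ has the third type.

If $|n|\ge2$, apply Corollary 5.3. If $n=0$, then $K$ is alternating. Taking the mirror image and conjugating by $d$ preserves the third type and negates $n$. Only the case $n=1$ remains.

Suppose that $\sigma_2^{-1}$ occurs just once, so that $w=\sigma_1^p\sigma_2^{-1}$ up to conjugacy. Since $h=(\sigma_2\sigma_1^2)^2$, the braid $hw$ is conjugate to $\sigma_1^{p+4}\sigma_2$. Hence $K$ is a torus knot.

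Otherwise, cyclically permute $w$ into the form $u\,\sigma_2^{-1}\sigma_1^p\sigma_2^{-1}$, where $p\ge0$ and $u$ is an alternating word, possibly empty. We have
$$\sigma_2^{-1}\sigma_1^p\sigma_2^{-1}h=(\sigma_2^{-1}d)\,\sigma_2^p\,(\sigma_1^{-1}d)=\sigma_1\sigma_2^{p+2}\sigma_1.$$
Therefore $K$ is the closure of
$$\sigma_2^{p+2}\cdot\sigma_1u\sigma_1.$$

Smooth each negative crossing of this diagram in the oriented way, and each positive crossing in the unoriented way. This is the all-$A$ or the all-$B$ state, and it is not the Seifert state.

There is a small state circle between each two consecutive letters of $\sigma_2^{p+2}$, and another between each two consecutive occurrences of $\sigma_1$ in $\sigma_1u\sigma_1$. Each of these two blocks contains at least two positive letters. Hence every positive crossing joins a small circle to a different circle. Every negative crossing lies between two occurrences of $\sigma_1$. It therefore joins a small circle on the first two strands to the third strand, which is not part of that circle.

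The state is thus adequate. By Theorem 2.3, $K$ has a $\pi_1$-essential nonorientable spanning surface, and hence a Neuwirth surface. ∎

Theorem 4.1 leaves two twist families undecided for each tangle, while Theorem 5.2 shows that twisting can produce Neuwirth surfaces of a second kind. This suggests the following.

**Question 5.6.** Is it true that, for every tangle $T$, all but finitely many of the nontrivial knots $T(r)$ have a Neuwirth surface?
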